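\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf A Short Proof that Rescaled Lotka-Volterra Models\\[3pt]
Converge to Super Stable Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
He (2008) proved that nearly neutral spatial Lotka-Volterra models, with a kernel
attracted to a symmetric stable law, converge after rescaling to a super stable process.
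We give a short, self-contained proof that treats the transient and the critical
recurrent case together. It rests on a corrector, the resolvent of the voter model
applied to the local rates, and needs no comparison with voter or biased voter
processes. In the recurrent case the proof also removes the assumption of normal
attraction and evaluates the drift constant.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60K35, 60G57; secondary 60F17, 60J68.

\smallskip
\noindent\textit{Key words and phrases.} Lotka-Volterra model, voter model, super stable
process, perturbed test function, coalescing random walks.

\section{Introduction}

\subsection{Motivation}

At low density the voter model rescales to super-Brownian motion \cite{CDP00}. Cox and
Perkins extended this to the Lotka-Volterra model of Neuhauser and Pacala \cite{NP99},
first for $d\ge3$ \cite{CP05} and then for $d=2$ \cite{CP08}. He \cite{He} allowed kernels
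with heavy tails and obtained super stable limits. The main difficulty is the same each
time. The drift and the square function of the empirical measure are sums of nonlinear
local functions of the configuration, and these sums must be replaced by multiples of the
measure itself.

In \cite{CP05,CP08,He} this is done by coupling the process with voter and biased voter
models over a short time window. In the recurrent case the window must be short enough for
the coupling error to beat a diverging factor, yet long enough for the dual walks to
coalesce. This calls for refined moment bounds and for an estimate on close pairs of
particles. Comparison over short intervals also underlies the more general two-dimensional
theory of \cite{CP23}. For games on finite graphs, Chen \cite{Ch18} compares with the voter
model by a change of measure instead.

We use the voter model only to define a test function. Given a local sum $V$, let
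$\bar V(\xi)$ be its mean after the voter model has run from $\xi$ for an exponential time
of macroscopic mean $\eps$. Here $\eps$ stays fixed as $N\to\infty$. Three facts about
$\bar V$ hold for every finite configuration: the voter generator maps $\eps\bar V$ to
$\bar V-V$; one flip changes $\bar V$ by at most a constant times the mass of a particle;
and $\bar V$ is close to a linear function of the empirical measure. Dynkin's formula for
$\eps\bar V$ along the Lotka-Volterra process then gives both the moment bounds and the
replacement. The exponential time also makes the two-walk probabilities explicit.

Correctors are a classical device: see Kurtz \cite{K73}, Papanicolaou, Stroock and
Varadhan \cite{PSV77} and, for resolvents, Kipnis and Varadhan \cite{KV86}. Computing the
local averages by duality, and the martingale framework of Section \ref{s:proof}, go back
to \cite{CDP00,CP05}. Two further borrowings are marked in Lemma \ref{l:three}.

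\subsection{The model}

Fix $\alpha\in(0,2]$ and $\sigma^2>0$. Let $Y$ be the L\'evy process in $\R^d$ with
$Ee^{i\eta\cdot Y_t}=e^{-t\sigma^2|\eta|^\alpha}$. Write $p_t(x)$ for its density and $\A$
for its generator. Our assumption on the kernel is the following.

\medskip\noindent{\bf(A1)} $p$ is a symmetric irreducible step distribution on $\Z^d$ with
$p(0)=0$. There is a function $b$, regularly varying of index $1/\alpha$, such that the
sum of $n$ independent steps, divided by $b(n)$, converges in law to $Y_1$.

\medskip\noindent
As usual we take $b$ to be an increasing bijection of $[0,\infty)$. For
$\xi\in\{0,1\}^{\Z^d}$ put $f_i(x,\xi)=\sum_yp(y-x)1_{\{\xi(y)=i\}}$. Given
$\alpha_0^N,\alpha_1^N\ge0$, the rate-$N$ Lotka-Volterra process $\xi^N_t$ is the spin
system in which site $x$ flips
\[
0\to1\ \text{ at rate }Nf_1(f_0+\alpha_0^Nf_1),\qquad
1\to0\ \text{ at rate }Nf_0(f_1+\alpha_1^Nf_0).
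\]
We identify $\xi$ with $\{x:\xi(x)=1\}$ and write $\xi^x$ for $\xi$ flipped at $x$.
Configurations stay on $\Z^d$, and space is rescaled only in the empirical measure
\[
X_t^N=\frac1{N'}\sum_{x\in\xi^N_t}\delta_{x/b(N)} .
\]
Here $N'=N$ if the walk with kernel $p$ is transient. If it is recurrent, then
$N'=N/g(N)$, where $g(t)=\int_1^tb(s)^{-d}ds$. Let $M(\R^d)$ be the space of finite
measures with the weak topology, and let $P_N$ be the law of $X^N$ on
$D([0,\infty),M(\R^d))$.

\medskip\noindent{\bf(A2)} Each $\xi_0^N$ is finite, $X_0^N\to X_0$ in $M(\R^d)$, and
$\theta_i^N:=N'(\alpha_i^N-1)\to\theta_i\in\R$ for $i=0,1$.

\medskip
The super stable process with branching rate $2\gamma$ and drift $\theta$, started at
$X_0$, is the continuous $M(\R^d)$-valued process such that, for all
$\phi\in C_b^\infty(\R^d)$,
\begin{equation}\label{MP}
\begin{gathered}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s(\A\phi+\theta\phi)\,ds
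\quad\text{is a martingale,}\\
\la M(\phi)\ra_t=2\gamma\int_0^tX_s(\phi^2)\,ds .
\end{gathered}
\end{equation}
This determines its law $P_{X_0}^{2\gamma,\theta,\sigma^2,\alpha}$; see
\cite[Theorem II.5.1 and Remark II.5.13]{P02}.

\subsection{Main results}

Let $\{B^x\}$ be independent, and $\{\hat B^x\}$ coalescing, rate-one walks with kernel
$p$, started at the sites $x\in\Z^d$. Write $\tau(x,y)$ for the meeting time of $B^x$ and
$B^y$, and $\hat\tau(x,y,\dots)$ for the time at which $\hat B^x,\hat B^y,\dots$ have all
merged. Throughout, $e$ and $e'$ are independent random sites with law $p$, independent of
the walks. Set
\begin{gather*}
\gamma_e=P(\hat\tau(0,e)=\infty),\qquad
\delta=P(\hat\tau(0,e)=\hat\tau(0,e')=\infty),\\
\beta=P(\hat\tau(e,e')<\infty,\ \hat\tau(0,e)=\hat\tau(0,e')=\infty).
\end{gather*}

\begin{theorem}\label{t:trans}
Assume (A1), (A2), $d\ge\alpha$, and that the walk is transient. Then
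$P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2,\alpha}$ with
$\theta=\theta_0\beta-\theta_1\delta$.
\end{theorem}

For the recurrent case, let $q_t(x)=P(B^0_t=x)$ and
$a(x)=\int_0^\infty[q_t(0)-q_t(x)]\,dt$. Define
\[
\kappa=E\Big[a\big(B^e_{\tau(e,e')}-B^0_{\tau(e,e')}\big);\
\tau(e,e')<\tau(0,e)\wedge\tau(0,e')\Big],
\]
where $\tau(e,e')=0$ if $e=e'$. Put $\hat p=1/p_1(0)$ and $\gamma^*=\hat p\kappa$. This is
the constant $\gamma^*$ of \cite{He}, written as an expectation.

\begin{theorem}\label{t:rec}
Assume (A1), (A2), $d=\alpha$, and that the walk is recurrent. Then
$P_N\Rightarrow P_{X_0}^{2\hat p,\theta,\sigma^2,\alpha}$ with
$\theta=\gamma^*(\theta_0-\theta_1)$. Moreover $\gamma^*=\hat p/2$.
\end{theorem}

\begin{remark}
Theorem \ref{t:trans} is Theorem 1.1 of \cite{He}. Theorem 1.2 of \cite{He} is the case
$d=1$, $b(t)=t$ of Theorem \ref{t:rec}, in which $N'=N/\log N$. The case $d=2$,
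$b(t)=\sqrt t$ gives Theorem 1.2 of \cite{CP08}. Both papers leave $\gamma^*$ as an
integral. We do not revisit the application to voter model asymptotics in \cite{He}.
\end{remark}

Section \ref{s:pre} collects the random walk formulas and the semimartingale
decomposition. Section \ref{s:key} contains the corrector argument. Both theorems are
proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:pre}

From now on the hypotheses of one of the two theorems are in force. We put
$\gamma=\gamma_e$ in the transient case and $\gamma=\hat p$ in the recurrent case.
Constants $C$ may depend on the kernel, on the sequences in (A2) and on the test function.
They do not depend on $N$, $\eps$, $t$ or the configuration.

\subsection{Random walk estimates}

Let $\psi(\eta)=\sum_xp(x)\cos(\eta\cdot x)$. By Fourier inversion, $q_t(x)\le q_t(0)$ and
$q_t(0)$ decreases to $0$. By (A1) and L\'evy's continuity theorem,
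\begin{equation}\label{char}
t\big(1-\psi(\eta/b(t))\big)\to\sigma^2|\eta|^\alpha
\quad\text{locally uniformly in $\eta$, as }t\to\infty .
\end{equation}
For $\lambda>0$ let $G_\lambda(x)=\int_0^\infty e^{-\lambda t}q_t(x)\,dt$ and
$G_\lambda=G_\lambda(0)$. As $\lambda\downarrow0$,
\begin{equation}\label{mono}
\lambda G_\lambda\to0,\qquad a_\lambda(x):=G_\lambda-G_\lambda(x)\uparrow a(x).
\end{equation}

\begin{lemma}\label{l:scale}
As $N\to\infty$ we have $N'\to\infty$ and, for each $c>0$,
\[
\frac{N}{N'G_{c/N}}\to\gamma,\qquad N'q_{cN}(0)\to0 .
\]
\end{lemma}

\begin{proof}
In the transient case $G_\lambda\uparrow\int_0^\infty q_t(0)\,dt=1/\gamma_e$. Also
$tq_t(0)\to0$, because $q_t(0)$ is decreasing and integrable.

In the recurrent case we use the local limit theorem $q_t(0)\sim p_1(0)b(t)^{-d}$, whose
proof we recall. Let $l$ be the inverse of $b$. By (\ref{char}) on the unit sphere and
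irreducibility, $1-\psi(\eta)\ge C^{-1}/l(1/|\eta|)$ on $[-\pi,\pi]^d\setminus\{0\}$. Since
$l$ is regularly varying of index $\alpha$, Potter's bounds give
$t(1-\psi(\eta/b(t)))\ge C^{-1}|\eta|^{\alpha/2}$ when $|\eta|\ge1$ and
$\eta/b(t)\in[-\pi,\pi]^d$. So (\ref{char}) and dominated convergence apply to the
inversion formula for $b(t)^dq_t(0)$, and the limit is $p_1(0)$.

Now $b(t)^{-d}$ is regularly varying of index $-1$, and $g(t)\to\infty$ by recurrence.
Karamata's theorems \cite[Proposition 1.5.9a and Theorem 1.7.1]{BGT87} state that $g$ is
then slowly varying, that $tb(t)^{-d}=o(g(t))$, and that
$G_\lambda\sim\int_0^{1/\lambda}q_t(0)\,dt\sim p_1(0)g(1/\lambda)$. The claims follow.
\end{proof}

Let $\zeta$ be an independent exponential time of rate $2\lambda$, and put
\[
W_0=\hat B^0_\zeta,\qquad W_1=\hat B^e_\zeta,\qquad W_2=\hat B^{e'}_\zeta .
\]
The difference of two coalescing walks is a rate-two walk absorbed at $0$. At time $\zeta$
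it has the law of a rate-one absorbed walk at an exponential time of rate $\lambda$. By the
strong Markov property, if it starts at $x$ then it has survived with probability
$a_\lambda(x)/G_\lambda$, and it is at $z\ne0$ with probability
\begin{equation}\label{killed}
\lambda\big[G_\lambda(z-x)-G_\lambda(x)G_\lambda(z)/G_\lambda\big].
\end{equation}

\begin{lemma}\label{l:two}
For $i\ne j$ and $z\neq0$,
\[
P(W_j-W_i=z)\le(1+\lambda)\,\lambda G_\lambda(z)/G_\lambda .
\]
Moreover $G_\lambda P(W_0\ne W_1)\le1$, and $G_\lambda P(W_i\ne W_j)\to1$ as
$\lambda\downarrow0$.
\end{lemma}

\begin{proof}
Average (\ref{killed}) over $x$ with law $p$, using
$\sum_xp(x)G_\lambda(z-x)=(1+\lambda)G_\lambda(z)-1_{\{z=0\}}$. This gives, for $z\ne0$,
\[
P(W_1-W_0=z)=\lambda G_\lambda(z)/G_\lambda ,
\]
and the same holds for $W_2-W_0$. After its first jump, a walk started from $e$ has the law
of $e'-e$. Conditioning on whether this jump precedes the exponential time, we get
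\[
(1+\lambda)P(W_1-W_0=z)=\lambda p(z)+P(W_2-W_1=z).
\]
This proves the first claim. Summing over $z\neq0$ gives
$P(W_0\ne W_1)=1/G_\lambda-\lambda$ and
$P(W_1\ne W_2)=(1+\lambda)P(W_0\ne W_1)-\lambda$. Now use $\lambda G_\lambda\to0$.
\end{proof}

\begin{lemma}\label{l:three}
As $\lambda\downarrow0$,
\[
G_\lambda P(W_0\ne W_1=W_2)\to\kappa,\qquad
G_\lambda P(W_0\notin\{W_1,W_2\})\to1-\kappa .
\]
In the transient case $\gamma\kappa=\beta$ and $\gamma(1-\kappa)=\delta$. In the recurrent
case $\kappa=1/2$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the probability that $W_i$ differs from the other two points and that these
two coincide. Let $\pi_*$ be the probability that all three are distinct. Then
$\pi_1=\pi_2$, so $P(W_0\ne W_1)=\pi_0+\pi_1+\pi_*$ and $P(W_1\ne W_2)=2\pi_1+\pi_*$. By
Lemma \ref{l:two},
\begin{equation}\label{ident}
G_\lambda(2\pi_0+\pi_*)=G_\lambda\big[2P(W_0\ne W_1)-P(W_1\ne W_2)\big]\to1 .
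\end{equation}
(For transient walks, identities of this kind appear in \cite{D14}.) The strong Markov
property at $\tau=\tau(e,e')$ and the lack of memory of $\zeta$ give
\[
G_\lambda\pi_0=E\big[e^{-2\lambda\tau}a_\lambda(B^e_\tau-B^0_\tau);\
\tau<\tau(0,e)\wedge\tau(0,e')\big].
\]
By (\ref{mono}) this increases to $\kappa$. Subtracting from (\ref{ident}) gives
$G_\lambda(\pi_0+\pi_*)\to1-\kappa$, and both limits are proved. In the transient case
$G_\lambda\to1/\gamma_e$, $\pi_0\to\beta$ and $\pi_0+\pi_*\to\delta$, which identifies the
constants.

In the recurrent case it suffices, by (\ref{ident}), to show that $G_\lambda\pi_*\to0$. We
use the conditioning argument of \cite[Lemma 2.5]{CP08}. Let $Z^0,Z^1,Z^2$ be independent
walks started from $0,e,e'$. Let $\tau_{ij}$ be their meeting times and $\tau_*$ the least
of these. Put $\chi_t=P(\tau_{01}>t\mid Z^0)$. Since $Z^1$ and $Z^2$ are i.i.d.\ and
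independent of $Z^0$,
\[
P(\tau_*>t\mid Z^0)\le\chi_t^2\wedge P(\tau_{12}>t)\le\chi_t\,P(\tau_{12}>t)^{1/2}.
\]
Take expectations and integrate against the law of $\zeta$. For every $t_0>0$,
\[
\pi_*=P(\tau_*>\zeta)\le2\lambda t_0+P(\tau_{12}>t_0)^{1/2}P(W_0\ne W_1).
\]
Thus $\limsup_{\lambda\downarrow0}G_\lambda\pi_*\le P(\tau_{12}>t_0)^{1/2}$, which tends to
$0$ as $t_0\to\infty$ by recurrence.
\end{proof}

Set $\gamma_0=\gamma\kappa$, $\gamma_1=\gamma(1-\kappa)$ and $\gamma_2=2\gamma$. By Lemma
\ref{l:three}, the drift in both theorems is $\theta=\theta_0\gamma_0-\theta_1\gamma_1$,
and in the recurrent case $\gamma^*=\hat p/2$.

\subsection{Semimartingale decompositions}

Define three functions from $\{0,1\}^3$ to $\{0,1\}$, each vanishing at $(0,0,0)$ and at
$(1,1,1)$:
\[
h_0(i,j,k)=(1-i)jk,\qquad h_1(i,j,k)=i(1-j)(1-k),\qquad h_2(i,j,k)=|i-j| .
\]
Let $c_r(x,\xi)=E\,h_r(\xi(x),\xi(x+e),\xi(x+e'))$. Then $c_0=(1-\xi(x))f_1^2$,
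$c_1=\xi(x)f_0^2$, and $c_2$ is the flip rate of the rate-one voter model. We denote the
generator of that model by $\Omega$. The flip rate of $\xi^N$ is
\begin{equation}\label{rates}
Nc_2+\frac N{N'}\big(\theta_0^Nc_0+\theta_1^Nc_1\big),\qquad\text{where }c_0+c_1\le c_2 .
\end{equation}
For bounded $\phi$ and finite $\xi$ put
\[
V_r^\phi(\xi)=\frac N{(N')^2}\sum_x\phi(x/b(N))\,c_r(x,\xi),\qquad
J_t=\int_0^tV_2^1(\xi_s^N)\,ds .
\]
Since $\sum_xc_2(x,\xi)\le2|\xi|$, the process $\xi^N$ is a Markov chain on finite sets
whose size is dominated by a Yule process. So for fixed $N$, both $J_t$ and
$X_t^*:=\sup_{s\le t}X^N_s(1)$ have all moments. In particular, Dynkin's formula applies to
functions of linear growth in $|\xi|$ and yields square-integrable martingales.

Let $\A_N\phi(x)=N\sum_yp(y)[\phi(x+y/b(N))-\phi(x)]$. Dynkin's formula, (\ref{rates}) and
the symmetry of $p$ give
\begin{align}
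X_t^N(\phi)&=X_0^N(\phi)+\int_0^t\Big[X_s^N(\A_N\phi)
+\big(\theta_0^NV_0^\phi-\theta_1^NV_1^\phi\big)(\xi^N_s)\Big]ds+M_t^N(\phi),\label{dec}\\
\la M^N(\phi)\ra_t&=\int_0^t\Big[V_2^{\phi^2}
+\frac1{N'}\big(\theta_0^NV_0^{\phi^2}+\theta_1^NV_1^{\phi^2}\big)\Big](\xi^N_s)\,ds ,
\label{qv}
\end{align}
where $M^N(\phi)$ is a martingale with jumps at most $\|\phi\|_\infty/N'$. For other
functions of the configuration a crude bound is enough. Write $\|\cdot\|_2$ for the
$L^2(P)$ norm.

\begin{lemma}\label{l:dynkin}
Suppose $|F(\xi^x)-F(\xi)|\le L/N'$ for all $x$ and all finite $\xi$. Then
\[
\Big\|\sup_{s\le t}\Big|F(\xi^N_s)-F(\xi^N_0)-\int_0^sN\Omega F(\xi^N_u)\,du\Big|\Big\|_2
\le CL\,(1+\|J_t\|_2).
\]
In particular,
\begin{equation}\label{mass}
\|X_t^*\|_2\le C(1+\|J_t\|_2).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{rates}), the process inside the absolute value is the sum of a drift bounded by
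$CLJ_s$ and a martingale with square function at most $CL^2J_s$. Apply Doob's inequality
and $(EJ_t)^{1/2}\le1+\|J_t\|_2$. For (\ref{mass}) take $F(\xi)=|\xi|/N'$, for which
$\Omega F=0$.
\end{proof}

\subsection{Convergence of generators}

Let $\D$ be the set of functions on $\R^d$ that are a constant plus a real Schwartz
function. It contains $\rho(x)=1-e^{-|x|^2}$.

\begin{lemma}\label{l:gen}
For $\phi\in\D$, $\|\A_N\phi-\A\phi\|_\infty\to0$.
\end{lemma}

\begin{proof}
Both operators kill constants. On Schwartz functions they are the Fourier multipliers
$-N(1-\psi(\eta/b(N)))$ and $-\sigma^2|\eta|^\alpha$. By (\ref{char}) the first converges
to the second and is uniformly bounded on the unit ball. Since
$1-\cos mu\le m^2(1-\cos u)$ for integers $m$, it is bounded by $C(1+|\eta|)^2$ everywhere.
Apply dominated convergence.
\end{proof}

\section{Two Key Results}\label{s:key}

\subsection{The corrector}

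Fix $r\in\{0,1,2\}$, a bounded Lipschitz function $\phi$, and $\eps\in(0,1]$. Write
$h=h_r$ and $V=V_r^\phi$. Take $\lambda=1/(2\eps N)$, so that $\zeta$ has mean $\eps N$.
Let $\hat\xi_t$ be the rate-one voter model started from a finite set $\xi$, and define
$\bar V(\xi)=EV(\hat\xi_\zeta)$. Voter model duality \cite[Chapter V]{L85} says that
$(\hat\xi_t(x))_x$ has the same finite-dimensional laws as $(\xi(\hat B^x_t))_x$. Hence
\begin{equation}\label{dual}
\bar V(\xi)=\frac N{(N')^2}\sum_x\phi(x/b(N))\,
E\,h\big(\xi(x+W_0),\xi(x+W_1),\xi(x+W_2)\big).
\end{equation}

\begin{proposition}\label{p:corr}
There is a constant $C$, independent of $\eps$, such that the following hold for
$N\ge N_0(\eps)$ and all finite $\xi$. Here $\mu=(N')^{-1}\sum_{x\in\xi}\delta_{x/b(N)}$.
\begin{enumerate}
\item[(a)] $\eps N\,\Omega\bar V=\bar V-V$.
\item[(b)] $|\bar V(\xi^z)-\bar V(\xi)|\le C/N'$ for all $z$, and
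$|\bar V(\xi)|\le C\mu(1)$.
\item[(c)] $|\bar V(\xi)-\gamma_r\mu(\phi)|\le C\sqrt\eps\,\big(\mu(1)+\mu(1)^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This is the resolvent equation $\Omega\bar V=2\lambda(\bar V-V)$. It follows by
conditioning on the first of $\zeta$ and the first jump of $\hat\xi$.

(b) Let $\W=\{W_0,W_1,W_2\}$, $\hat\tau=\hat\tau(0,e,e')$ and
$A=\{|\W|>1\}=\{\hat\tau>\zeta\}$. By Lemmas \ref{l:two} and \ref{l:scale} and
(\ref{mono}), for $N\ge N_0(\eps)$,
\begin{equation}\label{basic}
P(A)\le\frac2{G_\lambda},\qquad\frac N{N'G_\lambda}\le2\gamma,\qquad
\frac1N\le\frac\eps{G_\lambda},\qquad\lambda\le1 .
\end{equation}
Off $A$, every value of $h$ in (\ref{dual}) is zero. On $A$, a flip at $z$ affects only the
terms with $x\in z-\W$, and there are at most three of them. So the change in $\bar V$ is
at most $3\|\phi\|_\infty N(N')^{-2}P(A)\le C/N'$. The second bound follows because
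$\bar V(\emptyset)=0$.

(c) For $w\in\W$ let $H_w=h(1_{\{W_0=w\}},1_{\{W_1=w\}},1_{\{W_2=w\}})$. This is the value
of $h$ when $w$ is the only occupied point of $\W$, and it vanishes off $A$. We have
\begin{multline*}
\Big|h\big(\xi(x+W_0),\xi(x+W_1),\xi(x+W_2)\big)-\sum_{w\in\W}\xi(x+w)H_w\Big|\\
\le3\sum_{i<j}1_{\{W_i\ne W_j\}}\,\xi(x+W_i)\,\xi(x+W_j),
\end{multline*}
because the left side is zero unless two points of $x+\W$ are occupied. Insert this in
(\ref{dual}), and sum over $y=x+w\in\xi$ in the linear term and over $y=x+W_i\in\xi$ in the
error. Since $|\phi(u-v)-\phi(u)|\le C\rho(v)^{1/2}$, we obtain
\begin{equation}\label{split}
\Big|\bar V(\xi)-\frac N{N'}E\Big[\sum_{w\in\W}H_w\Big]\mu(\phi)\Big|
\le C\frac N{N'}\,\mu(1)\,(I_1+I_2),
\end{equation}
where
\[
I_1=\max_iE\big[\rho(W_i/b(N))^{1/2};A\big],\qquad
I_2=\max_{i<j}\sup_yP\big(0\ne W_j-W_i\in\xi-y\big).
\]

\emph{The main term.} For $r=0,1,2$ the sum $\sum_wH_w$ equals, respectively,
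\[
1_{\{W_0\ne W_1=W_2\}},\qquad1_{\{W_0\notin\{W_1,W_2\}\}},\qquad2\cdot1_{\{W_0\ne W_1\}} .
\]
So $(N/N')E\sum_wH_w\to\gamma_r$ by Lemmas \ref{l:scale}, \ref{l:two} and \ref{l:three}.

\emph{The term $I_1$.} Let $Z$ be the coalescing walk with $Z_\zeta=W_i$. It is a rate-one
walk in the filtration of the whole system, and it starts at $0$, $e$ or $e'$. We have
$E\rho(e/b(N))=\A_N\rho(0)/N$, and $\|\A_N\rho\|_\infty\le C$ by Lemma \ref{l:gen}. Since
$\rho\ge0$, Dynkin's formula at the time $\hat\tau\wedge\zeta$ gives
\[
E\big[\rho(W_i/b(N));A\big]\le E\rho\big(Z_{\hat\tau\wedge\zeta}/b(N)\big)
\le\frac CN\big(1+E(\hat\tau\wedge\zeta)\big).
\]
As $\zeta$ is exponential,
$E(\hat\tau\wedge\zeta)=\int_0^\infty e^{-2\lambda t}P(\hat\tau>t)\,dt=\eps NP(A)$. By
(\ref{basic}) the last display is therefore at most $C\eps/G_\lambda$. The Cauchy-Schwarz
inequality gives $I_1\le C\sqrt\eps/G_\lambda$.

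\emph{The term $I_2$.} We have $\sum_{z\in\xi-y}q_t(z)\le1\wedge|\xi|q_t(0)$ and
$|\xi|=N'\mu(1)$. So Lemma \ref{l:two} gives
\begin{align*}
G_\lambda I_2&\le2\int_0^\infty\lambda e^{-\lambda t}\big(1\wedge|\xi|q_t(0)\big)\,dt\\
&\le2(1+\mu(1))\int_0^\infty e^{-u}\big(1\wedge N'q_{2\eps Nu}(0)\big)\,du .
\end{align*}
The last integral does not depend on $\xi$, and it tends to $0$ as $N\to\infty$ by Lemma
\ref{l:scale}.

Enlarge $N_0(\eps)$ so that this integral and $|(N/N')E\sum_wH_w-\gamma_r|$ are both at
most $\sqrt\eps$. Then (\ref{split}) and (\ref{basic}) give (c).
\end{proof}

\subsection{Moment bounds and averaging}

\begin{proposition}\label{p:avg}
For every $T>0$, $\sup_N(\|J_T\|_2+\|X_T^*\|_2)<\infty$. For $r=0,1,2$ and every bounded
Lipschitz $\phi$,
\[
\lim_{N\to\infty}E\sup_{t\le T}
\Big|\int_0^t\big[V_r^\phi(\xi^N_s)-\gamma_rX^N_s(\phi)\big]ds\Big|=0 .
\]
\end{proposition}

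\begin{proof}
Apply Lemma \ref{l:dynkin} to $F=\eps\bar V$. By Proposition \ref{p:corr} we have
$N\Omega F=\bar V-V$, we may take $L=C\eps$, and $|F(\xi^N_s)|\le C\eps X^N_s(1)$. Together
with (\ref{mass}) this gives, for $N\ge N_0(\eps)$ and all $t$,
\begin{equation}\label{key}
\Big\|\sup_{s\le t}\Big|\int_0^s(V-\bar V)(\xi^N_u)\,du\Big|\Big\|_2
\le C\eps\,(1+\|J_t\|_2).
\end{equation}

First take $V=V_2^1$, whose time integral is $J_t$. Since
$\bar V(\xi^N_s)\le CX^N_s(1)$, (\ref{key}) and (\ref{mass}) give
\[
\|J_t\|_2\le C\int_0^t(1+\|J_s\|_2)\,ds+C\eps\,(1+\|J_t\|_2).
\]
Fix $\eps$ with $C\eps\le1/2$. As $\|J_t\|_2$ is finite, the last term can be absorbed on
the left. Gronwall's lemma then bounds $\|J_T\|_2$ uniformly in $N\ge N_0(\eps)$. The
remaining $N$ are finite in number, and (\ref{mass}) bounds $\|X_T^*\|_2$.

Now take $V=V_r^\phi$ and any $\eps\in(0,1]$. By (\ref{key}), Proposition \ref{p:corr}(c)
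and the bounds just proved, the upper limit of the expectation in the statement is at most
$C_T\sqrt\eps$, with $C_T$ independent of $\eps$. Let $\eps\downarrow0$.
\end{proof}

\section{Proof of Theorems \ref{t:trans} and \ref{t:rec}}\label{s:proof}

Let $\phi\in\D$. By (\ref{dec}), (\ref{qv}), Lemma \ref{l:gen} and Proposition
\ref{p:avg},
\begin{align}
X_t^N(\phi)&=X_0^N(\phi)+\int_0^tX^N_s(\A\phi+\theta\phi)\,ds+M^N_t(\phi)+R^N_t(\phi),
\label{dec2}\\
\la M^N(\phi)\ra_t&=2\gamma\int_0^tX^N_s(\phi^2)\,ds+\tilde R^N_t(\phi),\label{qv2}
\end{align}
where $E\sup_{t\le T}(|R^N_t(\phi)|+|\tilde R^N_t(\phi)|)\to0$ for every $T$. What remains
is the standard passage from (\ref{dec2}) and (\ref{qv2}) to (\ref{MP}).

\medskip\noindent{\bf Tightness.}
A sequence is C-tight if it is tight in the Skorohod space and all its limits are
continuous. By \cite[Theorem II.4.1]{P02}, $(X^N)$ is C-tight provided that
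\begin{enumerate}
\item[(i)] $(X^N(\phi))$ is C-tight for each $\phi$ in a separating class of bounded
continuous functions containing $1$ (we use $\D$);
\item[(ii)] for all $T,u>0$ there is a compact $K$ with
$\sup_NP(\sup_{t\le T}X^N_t(K^c)>u)<u$.
\end{enumerate}

On $[0,T]$ the integrals in (\ref{dec2}) and (\ref{qv2}) have Lipschitz constants at most
$CX_T^*$. So they are C-tight, and so is $\la M^N(\phi)\ra$. Square-integrable martingales
started at $0$ are C-tight if their square functions are C-tight and their jumps tend to
$0$ uniformly \cite[Theorem VI.4.13 and Proposition VI.3.26]{JS03}. This applies to
$M^N(\phi)$, and (i) follows from (\ref{dec2}).

For (ii) take $\rho_n=\rho(\cdot/n)\in\D$. By scaling,
$\|\A\rho_n\|_\infty=n^{-\alpha}\|\A\rho\|_\infty$. For any stopping time $S\le T$,
(\ref{dec2}) gives
\[
EX^N_S(\rho_n)\le k_{n,N}+|\theta|\,E\int_0^SX^N_s(\rho_n)\,ds,
\]
where
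\[
k_{n,N}=X^N_0(\rho_n)+Cn^{-\alpha}T\,EX_T^*+E\sup_{t\le T}|R^N_t(\rho_n)| .
\]
By (A2), $\lim_n\limsup_Nk_{n,N}=0$. Taking $S$ constant and using Gronwall's lemma, we get
$EX^N_t(\rho_n)\le k_{n,N}e^{|\theta|t}$ for $t\le T$. Hence
$EX^N_S(\rho_n)\le k_{n,N}e^{|\theta|T}$ for every $S\le T$. Stopping when $X^N(\rho_n)$
first exceeds $u/2$ gives
\[
P\Big(\sup_{t\le T}X^N_t(\rho_n)>u/2\Big)\le2k_{n,N}e^{|\theta|T}/u .
\]
Since $\rho_n\ge1/2$ outside the ball of radius $n$, a large ball satisfies (ii) for all
large $N$. Each of the remaining processes occupies only finitely many sites before time
$T$, so a larger ball works for all $N$.

\medskip\noindent{\bf Identification of the limit.}
Let $X^N\Rightarrow X$ along a subsequence. Then $X$ is continuous and starts at $X_0$, and
$E\sup_{t\le T}X_t(1)^2<\infty$ by Fatou's lemma. Let $\phi\in\D$ and define $M(\phi)$ as in
(\ref{MP}). By (\ref{dec2}) and (\ref{qv2}),
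\[
\big(X^N,\ M^N(\phi),\ \la M^N(\phi)\ra\big)\Rightarrow
\Big(X,\ M(\phi),\ 2\gamma\int_0^{\cdot}X_s(\phi^2)\,ds\Big).
\]
We have $\la M^N(\phi)\ra_T\le CJ_T$, so Burkholder's inequality gives
\[
E\sup_{t\le T}M^N_t(\phi)^4\le C\,E\la M^N(\phi)\ra_T^2+C(\|\phi\|_\infty/N')^4,
\]
which is bounded in $N$. Thus the martingales $M^N(\phi)$ and
$M^N(\phi)^2-\la M^N(\phi)\ra$ are bounded in $L^2$ on $[0,T]$. Their limits are therefore
martingales in the filtration of $X$, which proves (\ref{MP}) for $\phi\in\D$.

Finally let $\phi\in C_b^\infty$. Put $\phi_n=\phi\,\chi(\cdot/n)\in\D$, where $\chi$ is
smooth, compactly supported and equal to $1$ near $0$. The $\phi_n$ are bounded in $C_b^2$
and agree with $\phi$ on balls that exhaust $\R^d$. Hence $\phi_n\to\phi$ and
$\A\phi_n\to\A\phi$ boundedly and pointwise, and dominated convergence extends (\ref{MP})
to $\phi$.

Every limit point of $(P_N)$ is thus $P_{X_0}^{2\gamma,\theta,\sigma^2,\alpha}$, with
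$\theta=\theta_0\gamma_0-\theta_1\gamma_1$. Lemma \ref{l:three} identified these constants
with those of Theorems \ref{t:trans} and \ref{t:rec}, so both theorems are proved.
\hfill$\Box$

\end{document}
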